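\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}

\newcommand\N{\mathbb{N}}
\newcommand\F{\mathbb{F}}
\newcommand\Ex{\mathbb{E}}
\newcommand\Pb{\mathbb{P}}
\newcommand\one{\mathbf{1}}
\newcommand\eps{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Diagonal Ramsey for pseudorandom graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every graph with $n \ge 2.39^k$ vertices that is optimally pseudorandom in the spectral sense contains a clique or an independent set of size $k$, provided $k$ is large. The main step is to show that an optimally pseudorandom graph with independence number $n^{o(1)}$ has at least as many cliques as the random graph of the same density, up to a factor of $1+o(1)$ in the exponent. Its clique number is therefore at least $3/2 - o(1)$ times the bound given by the expander mixing lemma.
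\end{abstract}

\maketitle

\section{Introduction}

Write $R(k,\ell)$ for the least $n$ such that every graph on $n$ vertices has a clique of size $k$ or an independent set of size $\ell$, and set $R(k) = R(k,k)$. The classical bounds
\begin{equation}\label{eq:ESz}
R(k) \ge 2^{k/2} \qquad \text{and} \qquad R(k,\ell) \le \binom{k+\ell-2}{k-1}
\end{equation}
are due to Erd\H{o}s~\cite{E47} and to Erd\H{o}s and Szekeres~\cite{ESz}, respectively. The second gives $R(k) \le 4^k$, and the base $4$ was first lowered by Campos, Griffiths, Morris and Sahasrabudhe~\cite{CGMS}. Their method was optimised by Gupta, Ndiaye, Norin and Wei~\cite{GNNW}, and a recent computer-assisted refinement by Chen, Fan and Wang~\cite{CFW} gives $R(k) \le 3.4451^k$ for large $k$.

Pseudorandom graphs appear on both sides of this problem. The earlier upper bounds of Thomason~\cite{T88}, Conlon~\cite{C09} and Sah~\cite{S23} rest on the fact that a graph which comes close to the Erd\H{o}s--Szekeres bound is quasirandom, and the natural candidates for extremal graphs, both random and algebraic, satisfy a very strong form of this property. It is therefore natural to ask how far the base can be lowered for such graphs. We say that a graph $G$ with adjacency matrix $A$ is \emph{$(p,\lambda)$-pseudorandom} if
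$$\| A - pJ \| \le \lambda,$$
where $J$ is the all-ones matrix and $\|\cdot\|$ is the operator norm. In particular, an $(n,d,\lambda)$-graph is $(d/n,\lambda)$-pseudorandom. When $p \in (0,1)$ is constant, $\lambda$ must be at least of order $\sqrt{n}$, and this order is attained by random graphs and by conference graphs, among many others (see~\cite{KS}). We will prove the following theorem.

\begin{theorem}\label{thm:diagonal}
There exists $\delta > 0$ such that the following holds for all sufficiently large $k \in \N$ and all $p \in [0,1]$. Every $(p,n^{1/2+\delta})$-pseudorandom graph with
$$n \ge 2.39^k$$
vertices contains a clique or an independent set of size $k$.
\end{theorem}

We emphasise that this falls short of a new bound on $R(k)$ itself, since we do not know how to remove the spectral hypothesis.

To describe the obstacle, let us write
$$L = \frac{\log n}{\log(1/p)}$$
throughout the paper. The expander mixing lemma controls the density of every set that is much larger than $\lambda$, so if $\lambda = n^{1-\gamma}$, then one can greedily build a clique with about $\gamma L$ vertices (see~\cite{KYY,KS,SSV}). At that point the common neighbourhood has size about $\lambda$, and the lemma says nothing about it. When $p = \gamma = 1/2$, applying~\eqref{eq:ESz} inside this set gives Theorem~\ref{thm:diagonal} with a base of about $3$ in place of $2.39$. Moreover, for sparse graphs the greedy argument is known to be best possible for triangles, by a construction of Alon~\cite{A94}, and for $K_4$, by a recent construction of Han, Ihringer and Van Maldeghem~\cite{HIV}. Our second theorem shows that, for large cliques, the greedy bound is far from the truth unless there is an independent set of polynomial size.

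\begin{theorem}\label{thm:clique}
For every $\eps > 0$ there exists $\delta > 0$ such that the following holds for all sufficiently large $n$. Let $n^{-\delta} \le p \le 1 - \eps$ and $0 < \gamma \le 1/2$, and let $G$ be a $(p,n^{1-\gamma})$-pseudorandom graph on $n$ vertices with $\alpha(G) \le n^\delta$. Then
$$\omega(G) \ge \bigg( \frac{\gamma(4 - 5\gamma)}{2(1-\gamma)} - \eps \bigg) L.$$
\end{theorem}

When $\gamma = 1/2 - o(1)$, this replaces the greedy bound $L/2$ by $3L/4$. In Section~\ref{sec:limit} we use a construction of Brada\v{c}~\cite{B26} to show that it cannot be replaced by $(1+\eps)L$.

Both theorems will be deduced from a lower bound on the total number of cliques.

\begin{theorem}\label{thm:count}
For every $\eps > 0$ there exists $\delta > 0$ such that, under the assumptions of Theorem~\ref{thm:clique}, the number of cliques in $G$ is at least
$$n^{(2\gamma(1-\gamma) - \eps) L}.$$
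\end{theorem}

When $\gamma = 1/2 - o(1)$ this bound is sharp, since for constant $p$ the expected number of cliques in $G(n,p)$ is $n^{(1/2+o(1))L}$. For comparison, the problem of minimising the total number of cliques and independent sets over all graphs on $n$ vertices was studied by Sz\'ekely~\cite{Sz84}, and Feige, Kenyon and Kogan~\cite{FKK} proved the lower bound $n^{(1/4 - o(1))\log_2 n}$. An independent set of size $n^\delta$ has $2^{n^\delta}$ subsets, so Theorem~\ref{thm:count} determines the minimum among $(1/2,n^{1/2+o(1)})$-pseudorandom graphs: it is $n^{(1/2 + o(1))\log_2 n}$.

Our proof does not try to follow a single clique into its common neighbourhood. Instead we count complete multipartite graphs with parts of large constant size, for which pseudorandomness turns out to last twice as long, and then exchange the parts for cliques at a negligible cost. We describe this in more detail in the next section.

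\section{An outline of the proof}\label{sec:outline}

In this informal section, let $p = 1/2$ and $\lambda \approx \sqrt{n}$, so that $L = \log_2 n$.

\subsection{Taking steps in batches}

We measure the failure of pseudorandomness inside a set $W$ by a quantity $\Delta(W)$, which is essentially the mean square error in the normalised degrees and codegrees. Initially $\Delta \approx 1/n$, and we can continue for as long as $\Delta$ is small.

In the greedy algorithm $\Delta$ can grow by a factor of $4$ per step. For example, consider the orthogonality graph of a symplectic form over $\F_2$. Each step halves the set, and also doubles the size of its classes of twins, since $u$ and $u+s$ are twins inside the neighbourhood of $s$. The second effect disappears if we choose $t$ vertices from the current set \emph{independently}, without requiring them to be adjacent, and then pass to their common neighbourhood. We will show that in any graph such a batch typically multiplies $\Delta$ by at most $2^t \cdot t^{O(1)}$. Taking $t$ to be a large constant, we can therefore choose almost $L$ vertices, and we find about $n^{L/2}$ copies of a blow-up of a clique with parts of size $t$.

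\subsection{From blow-ups to cliques}

If we fix all but one of the parts of a blow-up, then the remaining part ranges over all $t$-tuples from some set $B$. We know nothing about $B$ except that it has no large independent set, but this is enough to guarantee $|B|^t n^{-o(1)}$ cliques of size at most $t$ inside it. Exchanging the parts one by one, we lose only a factor of $n^{o(L)}$ in the count.

We have no direct control over the sizes of the cliques that we obtain, since a part may be exchanged for the empty set when $B$ is very small. However, a pseudorandom graph has at most about $n^{L/8 + j/2}$ cliques of size $j$, so to have $n^{L/2}$ cliques it must have one of size about $3L/4$. If the independence number is $O(\log n)$, then~\eqref{eq:ESz} further restricts the number of choices for the last vertices of a clique, and this gives Theorem~\ref{thm:diagonal}.

\subsection{Related ideas}

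The inheritance of pseudorandomness by neighbourhoods is a central tool in the sparse counting lemmas of Conlon, Fox and Zhao~\cite{CFZ} (see also~\cite{ABSS}); what we need in addition is the correct exponential rate for large batches. Finding a clique by placing small cliques in the parts of a multipartite structure is the basic method of Ramsey--Tur\'an theory~\cite{EHSSz}, though here we apply it to the number of structures rather than to a single one. Our upper bound on the number of small cliques follows the argument of Alon and R\"odl~\cite{AR}.

\subsection{Organisation of the paper}

In Section~\ref{sec:batch} we prove the key lemma on batches, and in Section~\ref{sec:blowups} we use it to count blow-ups. Theorems~\ref{thm:count},~\ref{thm:clique} and~\ref{thm:diagonal} are then proved in Sections~\ref{sec:exchange},~\ref{sec:upper} and~\ref{sec:diagonal}, respectively, and Section~\ref{sec:limit} contains the construction mentioned above. We write $N(S)$ for the common neighbourhood of a set or sequence $S$ of vertices, and we regard the empty set as a clique.

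\section{Batches preserve pseudorandomness}\label{sec:batch}

Fix a graph $G$ and $p \in (0,1)$, and set $U = A - pJ$, so every entry of $U$ lies in $[-1,1]$. Given a non-empty set $W$ of vertices, define
$$c_W(v_1,\ldots,v_j) = \Ex_{w \in W} \prod_{i=1}^j U(v_i,w)$$
for each $j \ge 0$ and $v_1,\ldots,v_j \in W$, and set
$$\Delta(W) = \Ex_{x \in W}\, c_W(x)^2 + \Ex_{x,x' \in W}\, c_W(x,x')^2.$$
The aim of this section is to prove the following lemma. The important feature of the bound is that the coefficient of $t$ in the exponent of $1/p$ is exactly $1$.

\begin{lemma}[The Batch Lemma]\label{lem:batch}
There is an absolute constant $C \ge 1$ such that the following holds. Let $t \ge 2$, and suppose that $C t^3 p^{-t-8} \Delta(W) \le 1$. Then, for at least half of the sequences $S \in W^t$, there exists a set $W' \subset W \cap N(S)$ with
$$|W'| \ge \frac{p^t |W|}{2} \qquad \text{and} \qquad \Delta(W') \le C t^3 p^{-t-8} \Delta(W).$$
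\end{lemma}

For the rest of the section we fix $W$ and $t$, and write
$$c = c_W, \qquad \Delta = \Delta(W) \qquad \text{and} \qquad D = t^3 p^{-t-8} \Delta.$$
Averages are over $W$ unless otherwise indicated, and all implicit constants are absolute. We begin by noting that $\Delta$ controls correlations of every order.

\begin{obs}\label{obs:corr}
For every $j \ge 1$ we have $\Ex_{v \in W^j}\, c(v)^2 \le \Delta$.
\end{obs}

\begin{proof}
For $j = 1$ this holds by definition. For $j \ge 2$, expanding the square gives
$$\Ex_{v \in W^j}\, c(v)^2 = \Ex_{w,w'}\, c(w,w')^j \le \Ex_{w,w'}\, c(w,w')^2 \le \Delta,$$
since $|c(w,w')| \le 1$.
\end{proof}

The set $W'$ will consist of the common neighbours of $S$ that have roughly the right degree. To be precise, set
$$W^* = \big\{ y \in W : |c(y)| \le p/t \big\} \qquad \text{and} \qquad W' = W^* \cap N(S).$$
We will treat the size, the degrees and the codegrees of $W'$ together. Let $j \in \{0,1,2\}$, and for each $x \in W^j$ define
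$$X = W \cap N(x), \qquad \nu(x) = \frac{|X|}{|W|}, \qquad f_x(y) = \prod_{i=1}^j U(x_i,y)$$
and
$$\xi(x,S) = p^{-t} \cdot \Ex_y\, f_x(y) \one[y \in W'].$$
Note that $\Ex_y f_x(y) = c(x)$. We say that $x$ is \emph{typical} if $|\nu(x) - p^j| \le p^j/t$, in which case
\begin{equation}\label{eq:typical}
\nu(x) \ge p^2/2 \qquad \text{and} \qquad \nu(x)^t \le e \cdot p^{jt}.
\end{equation}
Conditioned on $x$ lying in $N(S)$, the sequence $S$ is uniformly distributed in $X^t$. The next lemma says that under this conditioning $\xi(x,S)$ is usually close to $c(x)$.

\begin{lemma}\label{lem:sampling}
For each $j \in \{0,1,2\}$,
$$\Ex_{x \in W^j} \Big[ \one[x \textup{ is typical}] \cdot \Ex_{S \in X^t} \min\big\{ 1, \big( \xi(x,S) - c(x) \big)^2 \big\} \Big] = O(D).$$
\end{lemma}

\begin{proof}
Fix a typical $x$, and define
$$a(y) = \Ex_{w \in X}\, U(w,y), \qquad b(y,y') = \Ex_{w \in X}\, U(w,y) U(w,y')$$
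and $M_x = \Ex_y\, a(y)^2 + \Ex_{y,y'}\, b(y,y')^2$. Since $\one[w \in X] = \prod_{i=1}^j (p + U(x_i,w))$ for $w \in W$, we have
$$\nu(x) a(y) = \sum_{I \subset [j]} p^{j - |I|} c(x_I,y) \qquad \text{and} \qquad \nu(x) b(y,y') = \sum_{I \subset [j]} p^{j - |I|} c(x_I,y,y'),$$
where $x_I = (x_i)_{i \in I}$. Each sum has at most four terms, so by Observation~\ref{obs:corr} and~\eqref{eq:typical},
\begin{equation}\label{eq:Mx}
\Ex_x\, \one[x \text{ is typical}] \cdot M_x = O\big( p^{-4} \Delta \big).
\end{equation}

We first discard the vertices whose degree into $X$ is unusual. Set
$$Y = \big\{ y \in W^* : |a(y)| \le p/t \big\} \qquad \text{and} \qquad \beta_x = \frac{|W \setminus Y|}{|W|}.$$
Markov's inequality gives $\beta_x \le t^2 p^{-2} (\Delta + M_x)$, and hence
\begin{equation}\label{eq:beta}
\Ex_x\, \one[x \text{ is typical}] \cdot \beta_x = O\big( t^2 p^{-6} \Delta \big).
\end{equation}
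Set $g = f_x \cdot \one_Y$ and $\bar g = \Ex_y\, g(y)$, and define
$$\xi_0 = p^{-t} \cdot \Ex_y\, g(y) \one[y \in N(S)].$$
Then $|\xi(x,S) - \xi_0| \le p^{-t} \beta_x$ and $|\bar g - c(x)| \le \beta_x$. Since $\min\{1,(r+s)^2\} \le 2r^2 + 2|s|$ for all real $r$ and $s$, it follows that
\begin{equation}\label{eq:split}
\min\big\{ 1, \big( \xi(x,S) - c(x) \big)^2 \big\} \le 2(\xi_0 - \bar g)^2 + 4 p^{-t} \beta_x.
\end{equation}

We now compute the second moment of $\xi_0 - \bar g$. Set
$$u_y = 1 + \frac{a(y)}{p} \qquad \text{and} \qquad u_{yy'} = 1 + \frac{a(y) + a(y')}{p} + \frac{b(y,y')}{p^2}.$$
A random vertex of $X$ is adjacent to $y$ with probability $p u_y$, and to both $y$ and $y'$ with probability $p^2 u_{yy'}$ (also when $y = y'$). Therefore
\begin{equation}\label{eq:second}
\Ex_{S \in X^t} (\xi_0 - \bar g)^2 = \Ex_{y,y'}\, g(y) g(y') \big( u_{yy'}^t - u_y^t - u_{y'}^t + 1 \big).
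\end{equation}
If $y,y' \in Y$ then $p^2 u_{yy'} \le p u_y \le p(1 + 1/t)$, so each of $u_y$, $u_{y'}$ and $u_{yy'}$ lies in the interval $[0,(1+1/t)/p]$. For every $u$ in this interval, Taylor's theorem gives
$$\big| u^t - 1 - t(u-1) \big| \le 2t^2 p^{-t} (u-1)^2.$$
When we substitute this into~\eqref{eq:second}, the terms that are linear in $a$ cancel, leaving
\begin{equation}\label{eq:taylor}
\Ex_{S \in X^t} (\xi_0 - \bar g)^2 = t p^{-2} \cdot \Ex_{y,y'}\, g(y) g(y') b(y,y') + O\big( t^2 p^{-t-4} M_x \big).
\end{equation}
To bound the remaining term, note that $\Ex_y\, U(w,y) g(y)$ differs from $c(x,w)$ by at most $\beta_x \le 1$. Thus, by~\eqref{eq:typical},
\begin{equation}\label{eq:linear}
\Ex_{y,y'}\, g(y) g(y') b(y,y') = \Ex_{w \in X} \big( \Ex_y\, U(w,y) g(y) \big)^2 \le 4p^{-2} \cdot \Ex_w\, c(x,w)^2 + 2\beta_x.
\end{equation}

Finally, we combine~\eqref{eq:split},~\eqref{eq:taylor} and~\eqref{eq:linear}, and average over $x$. By~\eqref{eq:Mx},~\eqref{eq:beta} and Observation~\ref{obs:corr}, the quantity in the statement of the lemma is
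$$O\big( t p^{-4} + t^3 p^{-8} + t^2 p^{-t-8} + t^2 p^{-t-6} \big) \cdot \Delta = O(D),$$
as required.
\end{proof}

We can now bound the errors in the degrees and codegrees of the surviving vertices.

\begin{lemma}\label{lem:survivors}
For each $j \in \{1,2\}$,
$$\Ex_{S \in W^t}\, \Ex_{x \in W^j}\, \one\big[ x \in (W')^j \big] \min\big\{ 1, \xi(x,S)^2 \big\} = O\big( p^{jt} D \big).$$
\end{lemma}

\begin{proof}
We have $x \in (W')^j$ if and only if $x \in (W^*)^j$ and $S \in X^t$, and the latter event has probability $\nu(x)^t$. Moreover,
$$\min\big\{ 1, \xi(x,S)^2 \big\} \le 2 \min\big\{ 1, \big( \xi(x,S) - c(x) \big)^2 \big\} + 2c(x)^2.$$
The typical $x$ therefore contribute $O(p^{jt} D)$, by~\eqref{eq:typical}, Lemma~\ref{lem:sampling} and Observation~\ref{obs:corr}.

If $j = 1$, then every $x \in W^*$ is typical, and we are done. If $j = 2$, then
$$\nu(x) - p^2 = p \cdot c(x_1) + p \cdot c(x_2) + c(x_1,x_2),$$
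so by Observation~\ref{obs:corr} and Markov's inequality, the proportion of pairs that are not typical is at most $9t^2 p^{-4} \Delta$. If $x_1 \in W^*$ then $\nu(x) \le p(1+1/t)$, and so $\nu(x)^t \le e \cdot p^t$. These pairs therefore contribute $O(t^2 p^{t-4} \Delta) = O(p^{2t} D)$, as claimed.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:batch}]
Choose $S \in W^t$ uniformly at random. The empty sequence is typical, and satisfies $X = W$, $c(\emptyset) = 1$ and $\xi(\emptyset,S) = |W'| / (p^t |W|)$. By Lemma~\ref{lem:sampling} with $j = 0$,
$$\Pb\big( \xi(\emptyset,S) < 1/2 \big) = O(D),$$
which is at most $1/4$ if $C$ is large enough, since $CD \le 1$.

Suppose that $\xi(\emptyset,S) \ge 1/2$, that is, $|W'| \ge p^t|W|/2$. For each $x \in (W')^j$ we have $c_{W'}(x) = \xi(x,S) / \xi(\emptyset,S)$ and $|c_{W'}(x)| \le 1$, so $c_{W'}(x)^2 \le 4 \min\{1,\xi(x,S)^2\}$. Hence
$$\Delta(W') \le 16 \sum_{j=1}^2 p^{-jt} \cdot \Ex_{x \in W^j}\, \one\big[ x \in (W')^j \big] \min\big\{ 1, \xi(x,S)^2 \big\}.$$
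By Lemma~\ref{lem:survivors}, the right-hand side has expectation $O(D)$, so if $C$ is large enough then it exceeds $CD$ with probability at most $1/4$. The lemma follows.
\end{proof}

\section{Counting blow-ups}\label{sec:blowups}

Let $Z(m,t)$ denote the number of sequences $(S_1,\ldots,S_m)$, with $S_i \in V(G)^t$, such that every entry of $S_i$ is adjacent to every entry of $S_j$ whenever $i \ne j$. In this section we iterate the Batch Lemma to show that $Z(m,t)$ is not much smaller than it is in a random graph.

\begin{lemma}\label{lem:blowups}
Let $G$ be a $(p,\lambda)$-pseudorandom graph on $n$ vertices, and let $m \ge 1$ and $t \ge 2$. If\/ $\big( 2C t^3 p^{-t-8} \big)^m \le (n/\lambda)^2$, then
$$Z(m,t) \ge 2^{-tm^2} p^{(mt)^2/2} n^{mt}.$$
\end{lemma}

\begin{proof}
Set $W_0 = V(G)$. Since $\|U\| \le \lambda$ and $\mathrm{tr}(U^2) \le n^2$, we have
$$\Delta(W_0) = \frac{\| U \one \|_2^2}{n^3} + \frac{\mathrm{tr}(U^4)}{n^4} \le \frac{2\lambda^2}{n^2}.$$
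Let $0 \le i < m$, and suppose that we have chosen $S_1,\ldots,S_i$, together with a subset $W_i$ of their common neighbourhood such that
$$|W_i| \ge (p^t/2)^i \cdot n \qquad \text{and} \qquad \Delta(W_i) \le \big( C t^3 p^{-t-8} \big)^i \Delta(W_0).$$
By our assumption on $m$, we may apply Lemma~\ref{lem:batch} to $W_i$. It provides at least $|W_i|^t/2$ choices of $S_{i+1} \in W_i^t$ for which a suitable set $W_{i+1}$ exists. Therefore
$$Z(m,t) \ge 2^{-m} \prod_{i=0}^{m-1} \big( (p^t/2)^i \cdot n \big)^t \ge 2^{-tm^2} p^{(mt)^2/2} n^{mt},$$
as required.
\end{proof}

\section{From blow-ups to cliques}\label{sec:exchange}

In this section we prove Theorem~\ref{thm:count}. The following lemma, which holds for arbitrary graphs, is the only step of its proof that uses the bound on the independence number.

\begin{lemma}\label{lem:exchange}
Let $G$ be a graph, let $m,t \in \N$, and set $r = (\alpha(G) + 1)^t$. Then the number of cliques in $G$ is at least
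$$(mr)^{-mt} \cdot Z(m,t).$$
\end{lemma}

We will use the following form of an averaging argument of Erd\H{o}s~\cite{E62}.

\begin{obs}\label{obs:supersat}
Every set $B \subset V(G)$ contains at least $(|B|/r)^t$ cliques of size at most $t$.
\end{obs}

\begin{proof}
If $|B| < r$ then the empty clique suffices. Otherwise, since $R(t,\alpha(G)+1) \le r$ by~\eqref{eq:ESz}, every $r$-subset of $B$ contains a copy of $K_t$. By double counting, the number of copies of $K_t$ in $B$ is at least $\binom{|B|}{t} / \binom{r}{t} \ge (|B|/r)^t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
For each $0 \le i \le m$, let $Z_i$ be the number of sequences
$$(Q_1,\ldots,Q_i,S_{i+1},\ldots,S_m)$$
in which each $Q_j$ is a clique of size at most $t$, each $S_j$ belongs to $V(G)^t$, and every vertex of each term is adjacent to every vertex of each other term. Note that $Z_0 = Z(m,t)$.

To compare $Z_{i-1}$ with $Z_i$, fix a valid choice of all of the terms except the $i$th, and let $B$ be their common neighbourhood. This choice contributes exactly $|B|^t$ to $Z_{i-1}$, and by Observation~\ref{obs:supersat} it contributes at least $(|B|/r)^t$ to $Z_i$. Thus $Z_i \ge r^{-t} Z_{i-1}$, and hence
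$$Z_m \ge r^{-mt} \cdot Z(m,t).$$
The terms of a sequence counted by $Z_m$ partition a clique of size at most $mt$, and each clique arises from at most $m^{mt}$ sequences, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We may assume that $\eps \le 2\gamma$, since otherwise the bound is trivial. Set $\eta = \eps/4$, and choose $t \ge 2$, depending only on $\eps$, so that
\begin{equation}\label{eq:t}
2C t^3 p^{-8} \le p^{-\eta t}
\end{equation}
for all $0 < p \le 1 - \eps$. Set $\delta = \eta/(2t)$, and note that $2t/\eta \le L = O_\eps(\log n)$, by our bounds on $p$. Define
$$m = \bigg\lfloor \frac{2\gamma L}{(1+\eta)t} \bigg\rfloor \qquad \text{and} \qquad x = \frac{mt}{L},$$
so that $0 < 2\gamma - 2\eta \le x \le 2\gamma \le 1$. By~\eqref{eq:t}, we have
$$\big( 2C t^3 p^{-t-8} \big)^m \le p^{-(1+\eta)tm} \le p^{-2\gamma L} = n^{2\gamma},$$
and also $2^{tm^2} \le p^{-\eta (mt)^2} \le n^{\eta L}$. It follows from Lemma~\ref{lem:blowups} that
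$$Z(m,t) \ge n^{(x - x^2/2 - \eta)L} \ge n^{(2\gamma(1-\gamma) - 3\eta)L}.$$
Finally, $r = (\alpha(G)+1)^t \le 2^t n^{\eta/2}$, so $mr \le n^\eta$ if $n$ is sufficiently large. Thus $(mr)^{mt} \le n^{\eta L}$, and the theorem follows from Lemma~\ref{lem:exchange}.
\end{proof}

\section{Bounding the number of small cliques}\label{sec:upper}

To deduce Theorem~\ref{thm:clique}, we need to show that small cliques cannot account for the bound in Theorem~\ref{thm:count}. Let $\kappa_j$ denote the number of sequences of $j$ pairwise adjacent vertices of $G$.

\begin{lemma}\label{lem:upper}
Fix $0 < \eta \le 1/2$, let $n$ be sufficiently large, and let $n^{-\eta/2} \le p \le 1 - \eta$ and $0 < \gamma \le 1/2$. If $G$ is a $(p,n^{1-\gamma})$-pseudorandom graph on $n$ vertices, then
$$\kappa_j \le n^{(1 - \gamma + \eta) j + (\gamma^2/2 + \eta) L}$$
for every $j \ge 0$.
\end{lemma}

\begin{proof}
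Set $\lambda = n^{1-\gamma}$ and $q = p^{1-\eta}$. For every set $B$ of vertices we have
$$\sum_{v \in V(G)} \big( |N(v) \cap B| - p|B| \big)^2 = \| U \one_B \|_2^2 \le \lambda^2 |B|,$$
and so, if $B$ is non-empty, the number of $v \in B$ with $|N(v) \cap B| > q|B|$ is at most
\begin{equation}\label{eq:heavy}
\min\bigg\{ |B|, \frac{\lambda^2}{(q-p)^2 |B|} \bigg\} \le \frac{\lambda}{q-p}.
\end{equation}

Given a sequence $(v_1,\ldots,v_j)$ counted by $\kappa_j$, let $B_i = N(v_1,\ldots,v_i)$, so $v_i \in B_{i-1}$, and say that the index $i$ is \emph{shrinking} if $|B_i| \le q|B_{i-1}|$. There are $2^j$ choices for the set of shrinking indices. If $i$ is shrinking, and $s$ earlier indices are shrinking, then there are at most $q^s n$ choices for $v_i$. If $i$ is not shrinking, then the number of choices is bounded by~\eqref{eq:heavy}. It follows that
$$\kappa_j \le \bigg( \frac{2\lambda}{q-p} \bigg)^j \prod_{s = 0}^\infty \max\big\{ 1, q^s n^\gamma \big\}.$$
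Now, $q - p \ge \eta p \ln(1/p) \ge \eta^2 n^{-\eta/2}$, so the first factor is at most $n^{(1-\gamma+\eta)j}$. Moreover, $\sum_{s \ge 0} \max\{0, a - sb\} \le a^2/(2b) + a$ for all $a,b > 0$, so the product is at most
$$n^{\gamma^2 L / (2(1-\eta)) + \gamma} \le n^{(\gamma^2/2 + \eta) L},$$
where we used the bounds $\gamma,\eta \le 1/2$ and $L \ge 2/\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Set $\omega = \omega(G)$. The claimed bound is less than $L$, so we may assume that $\omega \le L$. Applying Theorem~\ref{thm:count} and Lemma~\ref{lem:upper}, both with the parameter $\eta = \eps/8$, we obtain
$$n^{(2\gamma(1-\gamma) - \eta)L} \le \sum_{j=0}^{\omega} \kappa_j \le 2 \cdot n^{(1-\gamma)\omega + (\gamma^2/2 + 2\eta)L}.$$
Since $2 \le n^{\eta L}$, this implies that $(1-\gamma)\omega \ge (2\gamma - 5\gamma^2/2 - 4\eta)L$. Dividing by $1 - \gamma \ge 1/2$ gives the theorem.
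\end{proof}

\section{The proof of Theorem~\ref{thm:diagonal}}\label{sec:diagonal}

In the diagonal setting we use Lemma~\ref{lem:upper} only for the first six-sevenths of a clique, and~\eqref{eq:ESz} for the rest. We will need the following estimate, which is proved in Appendix~\ref{app:calc}.

\begin{fact}\label{fact:sum}
If $K \in \N$ is sufficiently large, then
$$\sum_{1 \le s \le K/7} \log_2 \binom{K+s}{s} \le 0.0515 K^2.$$
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:diagonal}]
Set $\eta = 10^{-5}$, $\delta = \eta/2$ and $\gamma = 1/2 - \eta$, and write $\ell = \log_2 n$ and $K = \lceil 0.796 \ell \rceil$. Since $\log_2 2.39 > 1.257$, we have $k \le K$. Suppose, for a contradiction, that $G$ has no clique or independent set of size $K$.

The complement of a $(p,\lambda)$-pseudorandom graph is $(1-p,\lambda+1)$-pseudorandom, so we may assume that $p \ge 1/2$ and that $G$ is $(p,\lambda)$-pseudorandom with $\lambda = n^{1-\gamma}$. Every non-empty set $B$ induces a graph of average degree at least $p|B| - \lambda$. If $p > 3/4$, then this is at least $0.7|B|$ whenever $|B| \ge 20\lambda$, and the greedy algorithm finds a clique of size at least $(\gamma \ell - 5)/\log_2(10/7) > 0.9\ell$. We may therefore assume that $1/2 \le p \le 3/4$, and in particular that $L \ge \ell$.

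Since $\alpha(G) < K$ and $2\gamma(1-\gamma) \ge 1/2 - \eta$, Theorem~\ref{thm:count} shows that $G$ has at least
\begin{equation}\label{eq:many}
n^{(1/2 - 2\eta)L}
\end{equation}
cliques. For an upper bound, set $j_0 = \lceil 6K/7 \rceil$. By Lemma~\ref{lem:upper}, for every $j \le j_0$ we have
$$\kappa_j \le n^{(1/2 + 2\eta) j_0 + (1/8 + \eta)L}.$$
Moreover, the common neighbourhood of a clique of size $K - s$ contains no clique of size $s$ and no independent set of size $K$. It therefore has at most $\binom{K+s}{s}$ vertices, by~\eqref{eq:ESz}, so $\kappa_{K-s+1} \le \binom{K+s}{s} \kappa_{K-s}$. By Fact~\ref{fact:sum}, the total number of cliques is thus at most
\begin{equation}\label{eq:few}
K \cdot n^{(1/2 + 2\eta) j_0 + (1/8 + \eta)L} \cdot 2^{0.0515 K^2}.
\end{equation}
Comparing the logarithms of~\eqref{eq:many} and~\eqref{eq:few}, dividing by $\ell^2$, and recalling that $L \ge \ell$, we obtain
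$$\frac{3}{8} - 3\eta \le \frac{3}{7} \cdot 0.796 + 0.0515 \cdot 0.796^2 + 2\eta + o(1) < 0.374.$$
This is the desired contradiction.
\end{proof}

\section{A limit to further improvement}\label{sec:limit}

In this final section we show that the constant $3/4$ given by Theorem~\ref{thm:clique} cannot be increased beyond $1$. The graph is a random sample from the binary case of Brada\v{c}'s construction~\cite{B26}, and the bounds on $\omega$ and $\alpha$ follow his approach; we only add the observation that it is spectrally pseudorandom.

\begin{prop}\label{prop:limit}
If $d \in \N$ is sufficiently large and $n = 2^d$, then there is a $(1/2, d^2\sqrt{n}+1)$-pseudorandom graph $G$ on $n$ vertices with $\omega(G) \le d$ and $\alpha(G) \le 2d^2$.
\end{prop}

\begin{proof}
For each $v \in [n]$, choose $(x_v,y_v)$ independently and uniformly from the $n(n-1)/2$ pairs in $\F_2^d \times \F_2^d$ with $\langle x, y \rangle = 1$. For $u < v$, join $u$ to $v$ if $\langle x_u, y_v \rangle = 0$. The restriction of the matrix $(\langle x_u,y_v \rangle)$ to a clique is triangular with unit diagonal, and has rank at most $d$, so $\omega(G) \le d$.

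If $v_1 < \cdots < v_j$ form an independent set, then $\langle x_{v_a}, y_{v_b} \rangle = 1$ whenever $a \le b$. Set $y^* = y_{v_j}$, and extend the chain of spans of the initial segments of $(x_{v_1},\ldots,x_{v_j})$ to a complete flag $F_0 \subset \cdots \subset F_d$. Then each pair $(x_{v_b},y_{v_b})$ lies in the set
$$\bigcup_{i=0}^d F_i \times \big( y^* + F_i^\perp \big),$$
which has at most $(d+1)n$ elements. There are at most $2^{d^2+d}$ sets of this form, and each contains $2d^2$ of our pairs with probability at most $\big( 4e(d+1)/(2d^2) \big)^{2d^2} \le 2^{-2d^2}$. Hence $\alpha(G) \le 2d^2$ with high probability.

Similarly, with high probability no vector occurs more than $d$ times among the $x_v$, or among the $y_v$. Since the $n \times n$ Hadamard matrix has norm $\sqrt{n}$, the matrix $M$ with entries $(-1)^{\langle x_u,y_v \rangle}$ then has norm at most $d\sqrt{n}$. By splitting $[n]$ into dyadic intervals, we can write the strictly upper triangular part $T$ of $M$ as a sum of $d$ matrices, each made up of submatrices of $M$ with disjoint rows and disjoint columns. Thus $\|T\| \le d^2\sqrt{n}$, and since $A - J/2 = (T + T^{\mathsf T} - I)/2$, the proposition follows.
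\end{proof}

We do not know whether the correct constant is $1$. If it is, then the base $2.39$ in Theorem~\ref{thm:diagonal} can be replaced by any number greater than $2$.

\appendix

\section{The proof of Fact~\ref{fact:sum}}\label{app:calc}

Define $\varphi(u) = (1+u)\ln(1+u) - u \ln u$, and note that $\varphi$ is increasing. The usual entropy bound gives $\ln \binom{K+s}{s} \le K \varphi(s/K)$, and so
$$\sum_{1 \le s \le K/7} \ln \binom{K+s}{s} \le K^2 \int_0^{1/7} \varphi(u) \, du + O(K).$$
The function $\frac{1}{2}\big( (1+u)^2 \ln(1+u) - u^2 \ln u - u \big)$ has derivative $\varphi(u)$ and tends to zero as $u \to 0$. The integral is therefore equal to
$$\frac{64 \ln(8/7) + \ln 7 - 7}{98} < 0.03564.$$
Since $0.03564 / \ln 2 < 0.05142$, the fact follows.

\begin{thebibliography}{99}

\bibitem{ABSS} P.~Allen, J.~B\"ottcher, J.~Skokan and M.~Stein, Regularity inheritance in pseudorandom graphs, \emph{Random Structures Algorithms} \textbf{56} (2020), 306--338.

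\bibitem{A94} N.~Alon, Explicit Ramsey graphs and orthonormal labelings, \emph{Electron. J. Combin.} \textbf{1} (1994), R12.

\bibitem{AR} N.~Alon and V.~R\"odl, Sharp bounds for some multicolor Ramsey numbers, \emph{Combinatorica} \textbf{25} (2005), 125--141.

\bibitem{B26} D.~Brada\v{c}, Off-diagonal Ramsey numbers, arXiv:2605.28793.

\bibitem{CGMS} M.~Campos, S.~Griffiths, R.~Morris and J.~Sahasrabudhe, An exponential improvement for diagonal Ramsey, \emph{Ann. of Math.} \textbf{203} (2026), 869--932.

\bibitem{CFW} G.~Chen, Q.~Fan and C.~Wang, A new upper bound for diagonal Ramsey numbers $R(n,n)$, arXiv:2612.04894.

\bibitem{C09} D.~Conlon, A new upper bound for diagonal Ramsey numbers, \emph{Ann. of Math.} \textbf{170} (2009), 941--960.

\bibitem{CFZ} D.~Conlon, J.~Fox and Y.~Zhao, Extremal results in sparse pseudorandom graphs, \emph{Adv. Math.} \textbf{256} (2014), 206--290.

\bibitem{E47} P.~Erd\H{o}s, Some remarks on the theory of graphs, \emph{Bull. Amer. Math. Soc.} \textbf{53} (1947), 292--294.

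\bibitem{E62} P.~Erd\H{o}s, On the number of complete subgraphs contained in certain graphs, \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} \textbf{7} (1962), 459--464.

\bibitem{EHSSz} P.~Erd\H{o}s, A.~Hajnal, V.~T.~S\'os and E.~Szemer\'edi, More results on Ramsey--Tur\'an type problems, \emph{Combinatorica} \textbf{3} (1983), 69--81.

\bibitem{ESz} P.~Erd\H{o}s and G.~Szekeres, A combinatorial problem in geometry, \emph{Compositio Math.} \textbf{2} (1935), 463--470.

\bibitem{FKK} U.~Feige, A.~Kenyon and S.~Kogan, On the profile of multiplicities of complete subgraphs, \emph{SIAM J. Discrete Math.} \textbf{34} (2020), 950--971.

\bibitem{GNNW} P.~Gupta, N.~Ndiaye, S.~Norin and L.~Wei, Optimizing the CGMS upper bound on Ramsey numbers, arXiv:2407.19026.

\bibitem{HIV} J.~Han, F.~Ihringer and H.~Van Maldeghem, Optimally pseudorandom $K_4$-free graphs, arXiv:2609.32461.

\bibitem{KYY} S.~Kim, C.~H.~Yip and S.~Yoo, Paley-like quasi-random graphs arising from polynomials, arXiv:2405.09319.

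\bibitem{KS} M.~Krivelevich and B.~Sudakov, Pseudo-random graphs, in \emph{More Sets, Graphs and Numbers}, Bolyai Soc. Math. Stud. \textbf{15}, Springer, 2006, 199--262.

\bibitem{S23} A.~Sah, Diagonal Ramsey via effective quasirandomness, \emph{Duke Math. J.} \textbf{172} (2023), 545--567.

\bibitem{SSV} B.~Sudakov, T.~Szab\'o and V.~H.~Vu, A generalization of Tur\'an's theorem, \emph{J. Graph Theory} \textbf{49} (2005), 187--195.

\bibitem{Sz84} L.~A.~Sz\'ekely, On the number of homogeneous subgraphs of a graph, \emph{Combinatorica} \textbf{4} (1984), 363--372.

\bibitem{T88} A.~Thomason, An upper bound for some Ramsey numbers, \emph{J. Graph Theory} \textbf{12} (1988), 509--517.

\end{thebibliography}

\end{document}
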